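# Solvable Nonlinear Evolution PDEs in Multidimensional Space: Classification of the C-Integrable Systems with Two-Body Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all fully coupled two-body systems of $N\ge3$ evolution PDEs of Schrödinger or Klein–Gordon type that a change of dependent variables makes linear. There are exactly two families. The first is the known one, generated by the zeros of a polynomial. The second has $N$ arbitrary coupling constants and is governed by hypergeometric integrals. For a translation-invariant member of the second family, with real fields and an explicit range of couplings, we prove that the linearization is global and obtain the exact lifespan of the solutions.

*Key words:* nonlinear evolution PDEs in multidimensions; C-integrability; goldfish systems; flat connections; Lauricella functions

## 1 Introduction

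A system of nonlinear PDEs is *C-integrable* if a change of variables makes it linear. Building on [2, 3], Calogero and Sommacal [1] studied the C-integrable systems

$$\mathcal D\psi_n+W\psi_n=2\sum_{m\ne n}\frac{a+b\psi_n\psi_m+\langle\psi_n,\psi_m\rangle}{\psi_n-\psi_m}.\tag{1.1}$$

Here the fields $\psi_n$ are the zeros of a polynomial whose coefficients evolve linearly, and this mechanism fixes the coupling constant at $2$. In this paper we make no assumption on the mechanism, and we find *all* fully coupled C-integrable systems with two-body interactions. One more family appears. A simple member of it is

$$\mathcal D\psi_n+W\psi_n=\sum_{m\ne n}g_m\,\frac{\langle\psi_n-\psi_m,\psi_n-\psi_m\rangle}{\psi_n-\psi_m},\tag{1.2}$$

where the coupling constants $g_1,\dots,g_N$ are *arbitrary*.

*Notation.* The fields $\psi_1,\dots,\psi_N$ depend on $t$ and on $\vec r\in\mathbb R^S$, $S\ge1$. They are complex unless stated otherwise, and $W=W(\vec r)$. We treat two cases together:

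$$\begin{aligned}
&\text{Schrödinger type:}&&\mathcal D=i\partial_t-\Delta,&&\langle f,g\rangle=-\vec\nabla f\cdot\vec\nabla g;\\
&\text{Klein–Gordon type:}&&\mathcal D=\partial_t^2-\Delta,&&\langle f,g\rangle=f_tg_t-\vec\nabla f\cdot\vec\nabla g.
\end{aligned}$$

The index $\kappa$ runs over the independent variables whose derivatives occur in $\langle\cdot,\cdot\rangle$. When the fields are regarded as coordinates we write $x_i=\psi_i$, $x_{ij}=x_i-x_j$ and $\partial_i=\partial/\partial x_i$.

Later work produced further solvable models, with trigonometric and elliptic functions [4], constraints [5], more general evolutions of the coefficients [6], or multiple zeros [7]. These works construct examples. Our theorem gives a necessary and sufficient condition.

Several ingredients are known. The ODEs underlying (1.1) are the geodesic equations of a flat connection [8]. The linear equations (3.6) behind our second family are a case of Lauricella's system [9], or confluent forms of it. The flat connection behind (1.2), and a companion with $h(z)=z$ in the notation below, occur in the theory of hyperplane arrangements and of hydrodynamic systems [10, 11, 12]. Our contribution is the proof that no other connection can occur, the complete list of lower-order terms for the second family, and the resulting evolution PDEs, which we have not found in the literature.

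Section 2 states the classification. Sections 3 and 4 prove it, treating first the terms quadratic in the derivatives and then the other terms. Section 5 solves the initial-value problem for (1.2) and gives examples. Section 6 lists what remains open.

## 2 The class of C-integrable two-body systems

Consider the systems

$$\mathcal D\psi_n+A_n\langle\psi_n,\psi_n\rangle+\sum_{m\ne n}\big[2B_{nm}\langle\psi_n,\psi_m\rangle+C_{nm}\langle\psi_m,\psi_m\rangle\big]=F_n+\sum_{\kappa,m}M^\kappa_{nm}\psi_{m,\kappa}.\tag{2.1}$$

All coefficients are holomorphic functions of the fields on a polydisc. The coefficients $F_n$ and $M^\kappa_{nm}$ may also depend smoothly on $(\vec r,t)$. We use three definitions.

- The system is *two-body* if, for $m\neq n$, the functions $B_{nm}$, $C_{nm}$, $M^\kappa_{nm}$ and $\partial_mF_n$ depend on no field other than $\psi_n,\psi_m$. Nothing is required of $A_n$ or $M^\kappa_{nn}$.
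- It is *fully coupled* if $\partial_nB_{nm}\not\equiv0$ for all $m\ne n$.
- It is *C-integrable* if some substitution $\varphi=U(\psi;\vec r,t)$ turns it into a system in which $\mathcal D\varphi$ is an affine function of $\varphi$ and the $\varphi_{,\kappa}$, with coefficients depending on $(\vec r,t)$. Here $U$ is smooth, and is holomorphic and locally invertible in $\psi$.

The *separate changes* $\psi_n\mapsto p_n(\psi_n)$ preserve all three properties.

In the theorem, $\mu,\nu,\eta,P_0,\dots,P_3$ are arbitrary functions of $(\vec r,t)$. The symbols $V,V_0,V_1,V_2$ denote arbitrary operators of the form $\sum_\kappa c^\kappa(\vec r,t)\partial_\kappa$.

**Theorem 1.** *Let $N\ge3$. A fully coupled two-body system (2.1) is C-integrable if and only if, near a generic point, separate changes bring it to one of the following forms.*

**Family I.** *With $P(z)=P_0+P_1z+P_2z^2+P_3z^3$,*

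$$\begin{aligned}\mathcal D\psi_n={}&\nu+\mu\psi_n-(N-1)P_3\psi_n^2+V\psi_n\\&+\sum_{m\ne n}\frac{2\langle\psi_n,\psi_m\rangle+P(\psi_n)+(V_0+\psi_nV_1)(\psi_n+\psi_m)+\psi_nV_2(\psi_n\psi_m)}{\psi_n-\psi_m}.\end{aligned}\tag{2.2}$$

**Family II.** *Let $g_1,\dots,g_N$ be nonzero constants and $\lambda$ any constant. Let $h(z)=\alpha z^2+\beta z+\gamma$ be one of $1$, $z$, $z^2$, $z^2-1$. Put*

$$G=\sum_ng_n,\qquad s_p=\sum_ng_n\psi_n^p,\qquad \ell(z)=\lambda+(G-1)(\alpha z+\beta).$$

*The system is*

$$\begin{aligned}\mathcal D\psi_n&+\frac{\ell(\psi_n)-g_nh'(\psi_n)}{h(\psi_n)}\langle\psi_n,\psi_n\rangle=V\psi_n+T_n\\&+\sum_{m\ne n}\frac{g_m}{\psi_n-\psi_m}\Big[\langle\psi_n,\psi_n\rangle-2\langle\psi_n,\psi_m\rangle+\frac{h(\psi_n)}{h(\psi_m)}\langle\psi_m,\psi_m\rangle\Big],\end{aligned}\tag{2.3}$$

*with $T_n$ given by this table.*

| Case | $T_n$ | Restriction |
|---|---|---|
| $h=1,\ \lambda=0$ | $\nu+\mu\psi_n+\eta s_1+V_0s_1$ | |
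| $h=1,\ \lambda\ne0$ | $\nu$ | |
| $h=z$ | $\mu\psi_n+\eta\psi_n(s_1-\psi_n)$ | $\eta=0$ unless $\lambda=-1$ |
| $h=z^2,\ \lambda=0$ | $\mu\psi_n+\eta\big(\frac{1+G}2-\psi_ns_{-1}\big)+\psi_n\sum_mg_m\frac{V_0\psi_m}{\psi_m}$ | $\eta=0$ unless $G=\pm1$ |
| all other cases | $0$ | |

Family I is the field version of Calogero's ten-parameter class (see [2] and [5, eq. (4)]), and it contains (1.1). The system (1.2) belongs to the first row of the table.

The proof starts from a standard geometric criterion. Write the quadratic terms in (2.1) as $\sum_{j,k}\Gamma^n_{jk}\langle\psi_j,\psi_k\rangle$, so that

$$\Gamma^n_{nn}=A_n,\qquad\Gamma^n_{nm}=\Gamma^n_{mn}=B_{nm},\qquad\Gamma^n_{mm}=C_{nm},$$

and all other $\Gamma^n_{jk}$ vanish. Call a function $u(x)$ *flat* if

$$\partial_j\partial_ku=\sum_n\Gamma^n_{jk}\partial_nu\quad\text{for all }j,k.\tag{2.4}$$

A flat function is determined by its value and gradient at one point.

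**Lemma 2.** *The system (2.1) is C-integrable if and only if the following hold for each $(\vec r,t)$:*

(a) *there are $N$ flat functions with independent gradients;*

(b) *if $u$ is flat, so is $F(u):=\sum_nF_n\partial_nu$;*

(c) *if $u$ is flat, then $\big(\sum_nM^\kappa_{nm}\partial_nu\big)_m$ is the gradient of a flat function.*

*Proof.* Suppose $\varphi=U(\psi;\vec r,t)$ linearizes the system. By the chain rule, the part of $\mathcal D\varphi$ that is quadratic in the derivatives equals

$$\sum_{j,k}\Big(\partial_j\partial_kU-\sum_n\Gamma^n_{jk}\partial_nU\Big)\langle\psi_j,\psi_k\rangle.$$

The quadratic forms $\langle\psi_j,\psi_k\rangle$, $j\le k$, are linearly independent. Hence the components of $U$ are flat, which gives (a).

Now assume (a), and let $u$ be a vector of $N$ such functions. The flat functions are exactly the affine functions of $u$. Any linearizing $U$ is therefore an invertible affine function of $u$, with coefficients depending on $(\vec r,t)$. Such substitutions preserve linearity, so the system is C-integrable exactly when

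$$\mathcal Du=F(u)+\sum_{\kappa,m,n}M^\kappa_{nm}\,\partial_nu\;\psi_{m,\kappa}$$

is affine in $u$ and the $u_{,\kappa}$. This is (b) and (c). ∎

**Remark 2.1.** Assume analytic coefficients, and $S\ge2$ in the Schrödinger case. Then analytic point transformations that also change the independent variables yield no further systems. (See [13] for the general theory of such transformations.)

*Proof.* Let $Y(\vec r,t,\psi)$ be the new independent variables. A covector $\zeta$ is characteristic for the transformed system when $\langle\zeta\cdot Y,\zeta\cdot Y\rangle=0$, with total derivatives. This quadratic form in $\zeta$ has rank at least $2$, so its complex zeros determine it up to a factor.

For a linear system these zeros do not depend on the $\psi_{m,\kappa}$. Viewed as a polynomial in the $\psi_{m,\kappa}$, the form therefore has all its coefficients proportional to one form of rank at least $2$. The coefficient of $\psi_{m,\kappa}^2$ is $\pm(\zeta\cdot\partial_mY)^2$, of rank at most $1$. So $\partial_mY=0$, and undoing the change of independent variables preserves linearity. ∎

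## 3 The terms quadratic in the derivatives

From now on $i,j,k$ denote distinct indices unless stated otherwise. By the Frobenius theorem, condition (a) is equivalent to the compatibility of (2.4). Compare the coefficients of the first derivatives of $u$ in $\partial_k(\partial_i\partial_ju)=\partial_i(\partial_j\partial_ku)$ and in $\partial_i(\partial_i\partial_ju)=\partial_j(\partial_i^2u)$. This gives

$$B_{ij}B_{ik}=B_{ij}B_{jk}+B_{ik}B_{kj},\tag{3.1a}$$

$$C_{ki}(B_{ij}-B_{kj})=C_{ji}C_{kj},\tag{3.1b}$$

$$\partial_iB_{ij}+B_{ij}B_{ji}=\partial_jA_i+C_{ij}C_{ji},\tag{3.1c}$$

$$\partial_iB_{ji}+B_{ji}^2+B_{ij}C_{ji}=A_iB_{ji}+\partial_jC_{ji}+A_jC_{ji}+\sum_{k\ne i,j}C_{ki}B_{jk}.\tag{3.1d}$$

The first equation is the two-body case of the Darboux–Tsarev condition (see [12]). We solve the four equations in turn. We shrink the polydisc when needed, so that the functions by which we divide have no zeros.

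### 3.1 The coefficients $B$

For $i=1$, equation (3.1a) reads

$$\frac{B_{jk}}{B_{1k}}+\frac{B_{kj}}{B_{1j}}=1.\tag{3.2}$$

Freeze $x_2$ and put $p_1(x_1)=1/B_{12}$, a nonconstant function. By (3.2) with $j=2$, each $1/B_{1k}$, $k\ge3$, is an affine function of $p_1$ with nonzero slope. Freezing $x_3$ instead shows the same for $1/B_{12}$ at every $x_2$. Thus

$$B_{1j}=\frac{e_j(x_j)}{p_1(x_1)-p_j(x_j)}\qquad(j\neq1).$$

Now (3.2) is an identity between affine functions of $p_1$. Evaluating it at $p_1=p_j$ gives $B_{jk}=e_k/(p_j-p_k)$.

Equation (3.1a) for the triple $(j,1,k)$ then gives $(p_j-p_1)B_{j1}=(p_k-p_1)B_{k1}$. The common value depends on $x_1$ alone, and we call it $e_1$.

By full coupling no $p_i$ is constant. Take the $p_i$ as new variables. This divides $B_{ij}$ by $p_j'$, so after renaming $e_j$ we have

$$B_{ij}=\frac{e_j(x_j)}{x_{ij}},\qquad e_j\not\equiv0.$$

These functions satisfy (3.1a).

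### 3.2 The coefficients $C$ and $A$

Put $C_{ki}=-\omega_{ki}B_{ki}$. Then (3.1b) becomes $\omega_{ki}=\omega_{kj}\omega_{ji}$. If one $\omega_{ij}$ vanishes identically, so do the other off-diagonal entries in its row and column. Since $N\geq3$, all of them then vanish. There are thus two cases.

*Case $C=0$.* Equation (3.1d) gives $A_i=e_i'/e_i+(1+e_i)/x_{ji}$ for every $j\ne i$. There are at least two such $j$, so $e_i=-1$ and $A_i=0$. Then (3.1c) holds too. These are the quadratic terms of Family I.

*Case $C\ne0$.* From $\omega_{ki}=\omega_{kj}\omega_{ji}=\omega_{ki}\omega_{ij}\omega_{ji}$ we get $\omega_{ij}\omega_{ji}=1$. For $k\ne1$ let $h_k(x_k)$ be $\omega_{k1}$ with $x_1$ frozen. Then $\omega_{ki}=h_k/h_i$ for $i,k\ne1$. The quotient $h_k/\omega_{k1}$ is independent of $k$, so it is a function $h_1(x_1)$. Hence

$$C_{ij}=-\frac{h_i}{h_j}B_{ij}\qquad\text{for all }i\ne j.$$

Define

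$$\sigma_i=h_i'+h_iA_i+\sum_{k\ne i}h_kB_{ik},\qquad 2f_i=h_i'+h_i\frac{e_i'}{e_i}.$$

Multiply (3.1d) by $h_i/B_{ji}$ and use $B_{ki}B_{jk}/B_{ji}=B_{jk}-B_{ik}$. The result is

$$\sigma_i-\sigma_j=2f_i-\frac{h_i-h_j}{x_{ij}}.\tag{3.3}$$

Adding the same equation with $i$ and $j$ exchanged gives

$$h_i-h_j=x_{ij}(f_i+f_j).\tag{3.4}$$

Applying $\partial_i\partial_j$ yields $f_i'=f_j'$, so $f_i=\alpha x_i+\beta_i$ with constants $\alpha,\beta_i$. Applying $\partial_i$ alone yields $h_i'=2\alpha x_i+\beta_i+\beta_j$ for every $j\ne i$. Hence all $\beta_i$ have a common value $\beta/2$.

By (3.4), $h_i=h(x_i)$ for a single polynomial $h=\alpha z^2+\beta z+\gamma$. Since $2f_i=h_i'$, each $e_i$ is a constant $g_i$. A common affine change of the $x_i$ and a rescaling of $h$ reduce $h$ to $1$, $z$, $z^2$ or $z^2-1$.

Equation (3.3) now says $\sigma_i-\sigma_j=\alpha x_{ij}$. Equation (3.1c) says $\partial_jA_i=-g_j/x_{ij}^2$, which is equivalent to $\partial_j\sigma_i=-\alpha g_j$. Together they are equivalent to

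$$\sigma_i=\lambda+\alpha(x_i-s_1)$$

with a constant $\lambda$. Solving for $A_i$, we conclude that the solutions of (3.1) in this case are exactly

$$B_{ij}=\frac{g_j}{x_{ij}},\qquad C_{ij}=-\frac{h_i}{h_j}\frac{g_j}{x_{ij}},\qquad A_i=\frac{\ell(x_i)-g_ih_i'}{h_i}-\sum_{k\ne i}\frac{g_k}{x_{ik}}.\tag{3.5}$$

These are the quadratic terms of Family II. With $E=\sum_nh_n\partial_n$, the equations (2.4) take the equivalent form

$$\partial_i\partial_ju=\frac{g_j\partial_iu-g_i\partial_ju}{x_{ij}},\qquad\partial_i(Eu)=\sigma_i\,\partial_iu.\tag{3.6}$$

**Remark 3.1.** The coupling constants cannot be transformed away. Separate changes preserve the quantity $\partial_iB_{ij}/(B_{ij}B_{ji})=1/g_i$. They also preserve the condition $C\ne0$, so the two families are disjoint.

**Remark 3.2.** For identical fields, that is $B_{nm}=B(\psi_n,\psi_m)$ and $C_{nm}=C(\psi_n,\psi_m)$, full coupling need not be assumed. A C-integrable two-body system that lacks it is made linear by separate changes.

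*Proof.* In that case $B_{ij}$ depends only on $x_j$, and (3.1a) forces $B=0$. Then (3.1b) gives $C=0$, and (3.1c) gives $A_i=A_i(x_i)$. Separate changes remove the $A_i$, and Lemma 2 shows that the remaining terms are linear. ∎

## 4 The remaining terms

We now impose conditions (b) and (c) of Lemma 2. We fix $(\vec r,t)$ and $\kappa$, and omit them from the notation.

### 4.1 Family I

This step is the familiar computation with operators that preserve spaces of polynomials (compare [5, Appendix A]). We include it for completeness.

The flat functions are the affine functions of the coefficients of $\Psi(z)=\prod_n(z-x_n)$. Let $\Psi_n=\Psi/(z-x_n)$, and let $\mathcal P_d$ denote the polynomials of degree at most $d$.

Condition (b) says that $\sum_nF_n\Psi_n=L\Psi$ for a fixed linear map $L:\mathcal P_N\to\mathcal P_{N-1}$. Write $L=\sum_{p=0}^Nl_p(z)\partial_z^p/p!$ with polynomial coefficients. Evaluation at $z=x_n$ gives

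$$F_n=\sum_{p\ge1}l_p(x_n)\,\mathrm e_{p-1}\big(1/x_{nm}:m\ne n\big),$$

where $\mathrm e_p$ denotes an elementary symmetric function. So $F$ is two-body exactly when $l_p=0$ for $p\ge3$.

In that case $Lz^d=\sum_j\chi_j(d)z^{d+j}$, with polynomials $\chi_j$ of degree at most $2$. The condition on the range of $L$ means that $\chi_j=0$ for $j\ge2$, that $\chi_1$ is a multiple of $(d-N)(d-N+1)$, and that $\chi_0(N)=0$. Thus $l_2=P$ is any cubic, $l_1=\nu+\mu z-(N-1)P_3z^2$, and $l_0$ is determined.

Likewise, (c) says that $\sum_nM_{nj}\Psi_n=L\Psi_j$ for an endomorphism $L$ of $\mathcal P_{N-1}$. Now

$$M_{ij}=\frac1{x_{ij}}\sum_{p\ge1}l_p(x_i)\,\mathrm e_{p-1}\big(1/x_{im}:m\ne i,j\big).$$

So $M$ is two-body exactly when $L$ has order at most $1$. Since $L$ preserves $\mathcal P_{N-1}$, this means

$$L=(c_0+c_1z+c_2z^2)\partial_z+c-(N-1)c_2z.$$

These $F$ and $M$ give (2.2).

### 4.2 Family II: terms linear in the derivatives

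Condition (c) is equivalent to the following equations, for arbitrary $i,j,k$:

$$\partial_kM_{ij}+\sum_n\big(\Gamma^i_{nk}M_{nj}-\Gamma^n_{jk}M_{in}\big)=0.\tag{4.1}$$

Put $M_{ij}=g_jh_iY_{ij}$ for $i\neq j$. For distinct indices, (4.1) reads

$$x_{ij}Y_{ij}=x_{ik}Y_{ik}+x_{kj}Y_{kj}.\tag{4.2}$$

The argument used for $\omega$, written additively, gives $x_{ij}Y_{ij}=m_i(x_i)-m_j(x_j)$. In particular $Y_{ij}=Y_{ji}$, so $C_{ij}M_{ji}=B_{ji}M_{ij}$. The equations (4.1) with $i=j$ then say exactly that each $M_{ii}$ is constant.

The remaining equations have indices $(i,j,i)$ and $(j,i,i)$. They are

$$\partial_i(h_iY_{ij})+Z_{ij}=0,\qquad h_i\partial_iY_{ij}-Z_{ij}=0,$$

where

$$Z_{ij}=\Big(A_i+\frac{g_i}{x_{ij}}\Big)h_iY_{ij}+\sum_{k\ne i,j}\frac{g_kh_kY_{kj}}{x_{ik}}-\frac{M_{ii}-M_{jj}}{x_{ij}}.$$

Their sum and the symmetry of $Y$ give $Y_{ij}=c_{ij}(h_ih_j)^{-1/2}$ with constants $c_{ij}$.

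If all $c_{ij}$ vanish, the equations say that $M$ is a scalar matrix. This is the term $V\psi_n$.

Otherwise $x_{ij}(h_ih_j)^{-1/2}$ must be annihilated by $\partial_i\partial_j$. This is true for $h=1$ and $h=z^2$, and false for $h=z$ and $h=z^2-1$. In the first two cases (4.2) forces $Y_{ij}=c$ and $Y_{ij}=c/(x_ix_j)$ respectively, with a single $c\ne0$. In both, the equation $\partial_i(h_iY_{ij})+Z_{ij}=0$ reduces to

$$\lambda Y_{ij}+\frac{c(g_i-g_j)-M_{ii}+M_{jj}}{x_{ij}}=0.$$

So $\lambda=0$, and $M_{ii}-cg_i$ is independent of $i$. Up to a scalar matrix we obtain $M_{nm}=cg_m$ or $M_{nm}=cg_mx_n/x_m$. These are the terms with $V_0$ in the table.

### 4.3 Family II: terms without derivatives

We must find all two-body $F$ such that $v=F(u)$ satisfies (3.6) whenever $u$ does.

**The first equation of (3.6).** For arbitrary $i,j,k$, the coefficient of $\partial_iu$ in $\partial_j\partial_kv-\sum_n\Gamma^n_{jk}\partial_nv$ is

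$$\partial_j\partial_kF_i+\sum_n\big(F_n\partial_n\Gamma^i_{jk}-\Gamma^n_{jk}\partial_nF_i+\Gamma^i_{nk}\partial_jF_n+\Gamma^i_{jn}\partial_kF_n\big).$$

It must vanish whenever $j\ne k$. Put $\partial_jF_i=g_jd_{ij}(x_i,x_j)$ for $j\neq i$. Three distinct indices give

$$x_{ij}^2d_{ij}-x_{ik}^2d_{ik}+h_ix_{jk}\Big(\frac{x_{ij}d_{kj}}{h_k}+\frac{x_{ik}d_{jk}}{h_j}\Big)=0.\tag{4.3}$$

The choice $k=i$ gives

$$\partial_id_{ij}+\Big(A_i+\frac{g_i}{x_{ij}}\Big)d_{ij}-\frac{g_ih_id_{ji}}{h_jx_{ij}}+\sum_{k\ne i,j}\frac{g_kd_{kj}}{x_{ik}}+\frac{\partial_jF_j}{x_{ij}}-\frac{F_i-F_j}{x_{ij}^2}=0.\tag{4.4}$$

Differentiating (4.4) with respect to $x_k$ yields

$$\frac{d_{ij}-d_{kj}-x_{ik}\partial_kd_{kj}}{x_{ik}^2}+\frac{d_{ik}-d_{jk}-x_{ij}\partial_jd_{jk}}{x_{ij}^2}=0.\tag{4.5}$$

Eliminate $d_{ik}$ between (4.3) and (4.5). This shows that $x_{ij}^2d_{ij}$ is a polynomial in $x_i$ of degree at most $3$ that vanishes at $x_i=x_j$. So (4.5) is an identity between rational functions of $x_i$.

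Its double pole at $x_i=x_k$ must cancel, which gives $d_{ij}|_{x_i=x_k}=d_{kj}$. Hence $d_{ij}=d_j(x_i)$, where $d_j(z)$ is $\rho_j/(z-x_j)$ plus an affine function of $z$, with coefficients depending on $x_j$ only. Equation (4.5) reduces to $\rho_j/x_{ij}+\rho_k/x_{ik}=0$. Thus $\rho_j=0$ and $d_j$ is affine.

By (4.3), the class of $(z-x_j)^2d_j(z)$ in $\mathcal P_3/h\mathcal P_1$ depends neither on $j$ nor on $x_j$. Choose a representative $R$, let $R_3$ be its coefficient of $z^3$, and put $q=R/h$. Then $(z-x_j)^2d_j/h$ differs from $q$ by an affine function and vanishes to second order at $x_j$. In the notation of divided differences,

$$d_j(z)=h(z)\,q[z,x_j,x_j].$$

Conversely, these functions satisfy (4.3) for every $R$. Indeed, its left side divided by $h_i$ is then affine in $x_i$ and vanishes at $x_i=x_j$ and $x_i=x_k$.

Put $\Pi(z)=h(z)\sum_ng_nq[z,x_n]$. This polynomial has degree at most $2$, and its coefficient of $z^2$ is $GR_3$. We have shown that $F_i=f_i(x_i)+\Pi(x_i)$ for some functions $f_i$ of one variable. Substitute this in (4.4) and use

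$$\partial_jF_j=f_j'+\Pi'(x_j)+g_jd_j(x_j),\qquad d_{kj}=d_{ij}-x_{ik}d_j',$$

where the slope of $d_j$ is

$$d_j'=R_3-\alpha q'(x_j)=h_i'\,q[x_i,x_j,x_j]+h_i\,q[x_i,x_i,x_j,x_j].$$

After writing $\sum_{k\ne i,j}g_k=G-g_i-g_j$, the terms with a factor $g_i$ or $g_j$ cancel. What remains is

$$\frac{f_i-f_j-x_{ij}f_j'}{x_{ij}^2}=(1-G)d_j'+\ell(x_i)\,q[x_i,x_j,x_j]-GR_3=(\ell q)[x_i,x_j,x_j]+(1-2G)R_3.$$

So $f_i-\ell q-(1-2G)R_3z^2$ is one affine function, the same for all $i$. The first equation of (3.6) is therefore preserved exactly when

$$F_i=\ell(x_i)q(x_i)+(1-2G)R_3x_i^2+\mu x_i+\nu+h_i\sum_ng_nq[x_i,x_n].\tag{4.6}$$

**The second equation of (3.6).** Let $X=FE-EF$ be the commutator of the two vector fields. Write its components as

$$h_i\xi_i=h_i'F_i-E(F_i).$$

For flat $u$ we have $Ev=F(Eu)-X(u)$, and therefore

$$\partial_j(Ev)-\sigma_j\partial_jv=\sum_i(\sigma_i-\sigma_j)\,\partial_jF_i\,\partial_iu+F(\sigma_j)\,\partial_ju-\partial_j\big(X(u)\big).$$

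Expand the last term by (2.4). The right side vanishes for all flat $u$ exactly when

$$\partial_j\xi_i+g_j\frac{\xi_i-\xi_j}{x_{ij}}=\frac{\alpha\,x_{ij}\,\partial_jF_i}{h_i}\qquad(j\ne i),\tag{4.7}$$

$$h_i\partial_i\xi_i+\sigma_i\xi_i-\sum_{k\ne i}g_kh_k\frac{\xi_i-\xi_k}{x_{ik}}=\alpha\Big(F_i-\sum_ng_nF_n\Big).\tag{4.8}$$

If $\alpha=0$ and (4.7) holds, then (4.8) is simply $E\xi_i+\lambda\xi_i=0$. We now go through the four polynomials $h$, absorbing constants into $\mu$ and $\nu$ where convenient.

*Case $h=1$.* Take $q=\theta z^3+\eta z^2$. Then

$$F_i=\lambda(\theta x_i^3+\eta x_i^2)+\theta\big[(1-G)x_i^2+s_1x_i+s_2\big]+\eta s_1+\mu x_i+\nu,$$

$$-\xi_i=\lambda(3\theta x_i^2+2\eta x_i)+\theta\big[(2-G)x_i+3s_1\big]+\eta G+\mu.$$

Equation (4.7) reads $3\lambda\theta(x_i+x_j)+2\lambda\eta+(5-G)\theta=0$. If $\lambda\ne0$, it gives $\theta=\eta=0$, and (4.8) gives $\mu=0$. If $\lambda=0$, the two equations read $(5-G)\theta=0$ and $(1+G)\theta=0$. So $\theta=0$, and $\eta,\mu,\nu$ are free.

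*Case $h=z$.* Here $\ell$ is constant. Take $q=\eta z^2+\theta/z$. Then

$$F_i=\eta x_i(\lambda x_i+s_1)+\mu x_i+\nu+\theta\Big(\frac\ell{x_i}-s_{-1}\Big),$$

$$\xi_i=-\eta(\lambda x_i+s_1)+\frac\nu{x_i}+2\theta\Big(\frac\ell{x_i^2}-\frac{s_{-1}}{x_i}\Big).$$

The only term of (4.7) that involves a third variable is $2g_j\theta s_{-1}/(x_ix_j)$, so $\theta=0$. What remains is $\eta(1+\lambda)+\nu/(x_ix_j)=0$. Thus $\nu=0$ and $\eta(1+\lambda)=0$. Equation (4.8) becomes $(1+\lambda)\xi_i=0$ and is satisfied.

*The two quadratic cases.* For $h=z^2+\gamma$ we may take $R\in\mathcal P_1$. Put $Q_p=\sum_ng_nx_n^pq(x_n)$. Up to functions of $x_i$ alone,

$$F_i\equiv-x_iQ_0-Q_1,\qquad\xi_i\equiv-Q_0-\frac{4(x_iQ_1-\gamma Q_0)}{h_i}.$$

By (4.7), $\xi_i-\xi_j$ cannot depend on $x_k$. This forces $(zq)'=0$ and $\gamma q'=0$.

For $h=z^2-1$ it follows that $q=0$ and $F_i=\mu x_i+\nu$. Equation (4.7) then requires $(\mu z+\nu)h'/h$ to be constant, so $F=0$.

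For $h=z^2$ it follows that $q=\eta/z$. Then

$$F_i=\frac{\eta\lambda}{x_i}+(\mu-\eta s_{-1})x_i+\nu,\qquad\xi_i=\mu-\eta s_{-1}+\frac{2\nu-\eta G}{x_i}+\frac{3\eta\lambda}{x_i^2}.$$

Equation (4.7) is equivalent to $\eta\lambda=0$ and $2\nu=\eta(1+G)$. Under these conditions the two sides of (4.8) are

$$\lambda\mu+(x_i-s_1)(\mu-\eta s_{-1})\qquad\text{and}\qquad\nu(1-G)+(x_i-s_1)(\mu-\eta s_{-1}).$$

So the last condition is $2\lambda\mu=\eta(1-G^2)$. If $\lambda\ne0$, then $F=0$. If $\lambda=0$, then $\mu$ is free and $\eta(1-G^2)=0$.

These are exactly the entries of the table. Theorem 1 is proved. ∎

## 5 Solvable systems with arbitrary coupling constants

### 5.1 The change of variables

Flat functions for Family II are supplied by Euler integrals. Let $w'/w=\ell/h$ and

$$\Phi(z)=w(z)\prod_n(z-x_n)^{-g_n}.$$

Direct differentiation shows that $\Phi$ satisfies the first equation of (3.6), and that

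$$E\Phi+\partial_z(h\Phi)=\big[\lambda+\alpha(z-s_1)\big]\Phi.$$

Applying $\partial_i$ to the right side gives $\sigma_i\partial_i\Phi$. Hence $\int\Phi\,dz$ is flat for every contour that produces no boundary terms.

For (1.2) we have $w=1$, and the linearization is global in the following sense. When all $g_n=-1$, the diffeomorphism below is the known parametrization of real polynomials by their critical values. We follow the covering argument used for that case in [14, Appendix A].

**Theorem 3.** *Let the $g_n$ be real and nonzero, with $G\ne0$ and $G_+:=\sum_n\max(g_n,0)<1$. Define*

$$\varphi_0=\sum_ng_n\psi_n,\qquad\varphi_j=\int_{\psi_j}^{\psi_{j+1}}\prod_n|z-\psi_n|^{-g_n}\,dz\quad(1\le j\le N-1).\tag{5.1}$$

*This map is a diffeomorphism of $\{\psi_1<\dots<\psi_N\}\subset\mathbb R^N$ onto $\mathbb R\times(0,\infty)^{N-1}$. It turns (1.2) into the decoupled linear system*

$$\mathcal D\varphi_0+W\varphi_0=0,\qquad\mathcal D\varphi_j+(1-G)W\varphi_j=0\quad(j\ge1).\tag{5.2}$$

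*Proof.* The function $\varphi_0$ satisfies (3.6) by inspection. The other $\varphi_j$ satisfy it when all $g_n<-2$, since the boundary terms then vanish. The substitution $z=\psi_j+\tau(\psi_{j+1}-\psi_j)$ shows that they are jointly analytic in $\psi$ and $g$ for $\operatorname{Re}g_n<1$. So they are flat throughout that range. They are homogeneous of degree $1-G$, and (5.2) follows from $\mathcal Du=F(u)$ with $F_n=-W\psi_n$.

For $j\ge1$, the function $\varphi_j$ depends only on the gaps $y_m=\psi_{m+1}-\psi_m$. We claim that it extends continuously to the closed orthant $y\geq0$. This is clear if $G_+=0$. Otherwise choose $p>1$ with $pG_+<1$. The weighted arithmetic–geometric mean inequality gives

$$\prod_{g_n>0}|z-\psi_n|^{-pg_n}\le\sum_{g_n>0}\frac{g_n}{G_+}\,|z-\psi_n|^{-pG_+}.$$

Hence, for bounded $\psi$, the integrands are bounded in $L^p$ on bounded intervals. Vitali's convergence theorem proves the claim. The extension satisfies

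$$\varphi_j=0\iff y_j=0.\tag{5.3}$$

The functions $1,\varphi_0,\dots,\varphi_{N-1}$ are linearly independent. Indeed, in a linear relation, translation of all fields removes $\varphi_0$ because $G\ne0$. Setting $y=0$ removes the constant. Setting all gaps but one to zero then removes each $\varphi_j$, by (5.3).

A flat function with a critical point is constant. So the gradients of $\varphi_0,\dots,\varphi_{N-1}$ are independent everywhere.

By (5.3), continuity and homogeneity,

$$|(\varphi_1,\dots,\varphi_{N-1})|\ge c\,|y|^{1-G}\tag{5.4}$$

for some $c>0$. Together, (5.3) and (5.4) show that $y\mapsto(\varphi_1,\dots,\varphi_{N-1})$ is a proper map of the open orthant to itself. It is also a local diffeomorphism, hence a covering. The orthant is simply connected, so the map is a diffeomorphism. Finally, $\varphi_0$ and $y$ determine $\psi_1$, since $G\ne0$. ∎

### 5.2 Solution of the initial-value problem

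Consider (1.2) in the Klein–Gordon case, with $W$ real and smooth and couplings as in Theorem 3. Take real smooth initial data with $\psi_1<\dots<\psi_N$. Compute $\varphi_j$ and $\varphi_{j,t}$ at $t=0$ from (5.1). The linear equations (5.2) with these data have a unique smooth solution for all time, and the fields are recovered by inverting (5.1).

**Corollary 4.**

(i) *A smooth ordered solution exists on $\mathbb R^S\times[0,T)$ if and only if $\varphi_1,\dots,\varphi_{N-1}$ are positive there. It is unique.*

(ii) *If such a solution exists and $\varphi_j(\vec r_*,T)=0$ for some $j\geq1$, then $\psi_{j+1}-\psi_j\to0$ as $(\vec r,t)\to(\vec r_*,T)$.*

(iii) *Let $W=0$ and $S\le3$. If $\varphi_{j,t}\ge|\vec\nabla\varphi_j|$ at $t=0$ for all $j\ge1$, then the solution exists for all $t\ge0$, whatever the size of the data.*

*Proof.* Part (i) follows from Theorem 3. For (ii), the gaps stay bounded by (5.4), and every limit point has $y_j=0$ by (5.3). For (iii) with $S=3$, Kirchhoff's formula gives

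$$\varphi_j(\vec r,t)=\frac1{4\pi}\int_{|\vec n|=1}\big(\varphi_j+t\,\vec n\cdot\vec\nabla\varphi_j+t\,\varphi_{j,t}\big)(\vec r+t\vec n,0)\,d\vec n>0.$$

The cases $S=1,2$ follow by adding dummy space variables. ∎

**Remark 5.1.** The Schrödinger case requires complex fields. The functions (5.1) solve the linear system (3.6), so they continue analytically along any path of distinct complex $\psi_n$, and their gradients remain independent. Thus (1.2) and (5.2) are locally equivalent wherever the fields are distinct.

### 5.3 Examples

**Example 5.3.1.** Let $g_n=-k_n$ with positive integers $k_n$, and let $Q'(z)=\prod_n(z-\psi_n)^{k_n}$. Then

$$\varphi_j=\pm\big[Q(\psi_{j+1})-Q(\psi_j)\big]\qquad(j\ge1)$$

is a polynomial in the fields. The fields are now the *critical points* of a polynomial, and the differences of its *critical values* evolve linearly. Inverting (5.1) is an algebraic operation. For each $N$ we thus obtain infinitely many inequivalent systems that are solvable in the strict sense of [1], by algebraic operations and linear PDEs.

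**Example 5.3.2.** Take $N=3$ and $g_n=-1$. With $y_1=\psi_2-\psi_1$ and $y_2=\psi_3-\psi_2$,

$$\varphi_0=-(\psi_1+\psi_2+\psi_3),\qquad\varphi_1=\frac{y_1^3(y_1+2y_2)}{12},\qquad\varphi_2=\frac{y_2^3(y_2+2y_1)}{12}.$$

Both $\varphi_1$ and $\varphi_2$ satisfy $\mathcal D\varphi+4W\varphi=0$. The fields are recovered by radicals from

$$\varphi_2\,\theta^3(\theta+2)=\varphi_1(2\theta+1),\qquad y_2^4=\frac{12\varphi_2}{2\theta+1},\qquad y_1=\theta y_2.$$

## 6 Outlook

Theorem 1 concerns linearization by a single change of variables, for unconstrained fields. It does not cover systems solved only under constraints, or by a succession of linear problems in which one solution enters the coefficients of the next. The case $N=2$ and the case of non-identical fields that are only partly coupled are also left open.

## References

1. F. Calogero, M. Sommacal, Solvable nonlinear evolution PDEs in multidimensional space, *SIGMA* **2** (2006), 088.
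2. F. Calogero, Motion of poles and zeros of special solutions of nonlinear and linear partial differential equations and related "solvable" many-body problems, *Nuovo Cimento B* **43** (1978), 177–241.
3. F. Calogero, A class of C-integrable PDEs in multidimensions, *Inverse Problems* **10** (1994), 1231–1234.
4. F. Calogero, J.-P. Françoise, M. Sommacal, Solvable nonlinear evolution PDEs in multidimensional space involving trigonometric functions, *J. Phys. A* **40** (2007), F363; and the companion paper on elliptic functions, *ibid.*, F705.
5. F. Calogero, D. Gómez-Ullate, Two novel classes of solvable many-body problems of goldfish type with constraints, arXiv:nlin/0701046.
6. F. Calogero, *Zeros of Polynomials and Solvable Nonlinear Evolution Equations*, Cambridge University Press, 2018.
7. O. Bihun, Time-dependent polynomials with one multiple root and new solvable dynamical systems, arXiv:1808.00512.
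8. J. Arnlind, M. Bordemann, J. Hoppe, C. Lee, Goldfish geodesics and Hamiltonian reduction of matrix dynamics, *Lett. Math. Phys.* **84** (2008), 89–98.
9. G. Lauricella, Sulle funzioni ipergeometriche a più variabili, *Rend. Circ. Mat. Palermo* **7** (1893), 111–158.
10. W. Couwenberg, G. Heckman, E. Looijenga, Geometric structures on the complement of a projective arrangement, *Publ. Math. IHÉS* **101** (2005), 69–161.
11. P. Lorenzoni, M. Pedroni, Natural connections for semi-Hamiltonian systems: the case of the ε-system, *Lett. Math. Phys.* **97** (2011); P. Lorenzoni, Darboux–Egorov system, bi-flat F-manifolds and Painlevé VI, arXiv:1207.5979.
12. A. Arsie, P. Lorenzoni, F-manifolds, multi-flat structures and Painlevé transcendents, arXiv:1501.06435.
13. S. Kumei, G. W. Bluman, When nonlinear differential equations are equivalent to linear differential equations, *SIAM J. Appl. Math.* **42** (1982), 1157–1173.
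14. J. Milnor, C. Tresser, On entropy and monotonicity for real cubic maps (with an appendix by A. Douady and P. Sentenac), arXiv:math/9809096.
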